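\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\mx}[1]{\lVert #1\rVert_\infty}

\title{Bootstrap tests for practically significant dependencies\\
under sharp conditions on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the hypothesis that none of $d$ parameters, estimated by
$U$-statistics from $n$ observations, exceeds a threshold in absolute value.
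For bounded kernels, Bastian, Dette and Heiny justified a bootstrap test when
$\log d=o(n^{1/6})$. We show that their test keeps its level when
$\log d=o(n^{1/3})$, and that this condition cannot be weakened. If the critical
value is raised by any amount of larger order than $\log d/\sqrt n$, the level is
kept for $\log d=o(n)$ and no non-degeneracy assumption is needed. A small
multiple of $\log d/\sqrt n$ does not suffice. A localized version of the test
attains the minimax separation including its constant. For sub-exponential
kernels the same ranges hold up to powers of $\log n$.

The proofs rest on a new comparison inequality. The expected maximum of a sum of
independent centered vectors with entries bounded by $b$ differs from its Gaussian
counterpart by at most $Cb\log d$, for every covariance matrix and every number of
summands.
\end{abstract}

\section{Introduction}\label{sec1}

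Maxima of pairwise dependence measures are a standard tool for testing whether the
components of a high-dimensional vector are independent
\citep[see, for example,][]{HCL,DHS}. Since exact independence of many variables is
seldom plausible, \citet{BDH} proposed to test instead
\begin{equation}\label{hyp}
H_0:\ \mx{\theta}\le\Delta\qquad\text{versus}\qquad H_1:\ \mx{\theta}>\Delta .
\end{equation}
Here $\theta\in\R^d$ collects the associations, for instance the $d=p(p-1)/2$
Kendall correlations of a $p$-dimensional vector, and $\Delta>0$ is the largest
value regarded as negligible. Their main results (Theorems 2.5 and 2.8 of the arXiv
version) state that bootstrap tests based on $U$-statistics have uniform asymptotic
level $\alpha$ and are consistent. For bounded kernels these results require
$\log d=o(n^{1/6})$ and a lower bound on the variances, and they guarantee the
detection of an excess $c\sqrt{\log d/n}$ with a large unspecified constant $c$.
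\citet{BDD} improved the power by estimating the set of extremal coordinates. They
also discuss a test based on Hoeffding's inequality, which is valid for all $d$ but
very conservative.

How large $d$ may be depends on the available approximations for maxima. For
$U$-statistics with unrestricted covariance, the bounds of \citet{Chen} and
\citet{IK} need at least $(\log d)^5=o(n)$, while the moderate deviation results of
\citet{WYZG} need correlations bounded away from $\pm1$. For sums, the theory of
\citet{CCK13,CCKK22} has recently been sharpened considerably. \citet{AL} obtained
the optimal Kolmogorov rate $(\log d)^{3/2}/\sqrt n$ for bounded summands with a
well-conditioned covariance matrix. For unrestricted correlations, \citet{GZ}
reached the rate $n^{-1/3}$, and \citet{LM} and \citet{CCKK26} the rate $n^{-1/2}$,
all up to logarithms. The best dependence on $d$ is in the last paper. It assumes
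unit variances and gives a Gaussian approximation for all correlation matrices when
$(\log d)^3\log n=o(n)$. \citet{LM} also treat the Gaussian multiplier bootstrap,
for $\log d$ up to nearly $n^{1/6}$. In higher dimensions one can enlarge the
critical value. For sums, the bounds of \citet{Deng} justify the bootstrap after a
shift of larger order than $\{\log^3(nd)/n\}^{1/4}$. In particular, inflation by a
fixed percentage works for $\log d=o(n)$ if the quantile is of order
$\sqrt{\log(nd)}$.

The aim of this paper is to determine the true order of the bootstrap error. For
bounded kernels it is $\log d/\sqrt n$ on the scale of the test statistic, with no
further logarithm and no condition on variances or correlations. This is smaller
than the shift just mentioned by a factor of at least $(n/\log d)^{1/4}$. It leads
to the exact range of the test of \citet{BDH}, and to a corrected test which
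remains valid as long as a vanishing excess can be detected at all.

Section \ref{sec21} contains the approximation results. The main theorem and the
example showing its sharpness are given in Section \ref{sec22}. In Section
\ref{sec3} we turn to dependence measures and minimax optimality. The proofs are in
Appendix \ref{secA}, and the inequalities quoted from the literature are stated in
Appendix \ref{secB}.

\section{Testing for relevant deviations}\label{sec2}

Let $X_1,\dots,X_n$ be independent with distribution $F$ on $\R^p$, and let
$h:(\R^p)^m\to\R^d$ be a symmetric kernel of fixed order $m$ with mean
$\theta=\E h(X_1,\dots,X_m)$. The kernel, $F$, $p$ and $d$ may depend on $n$. Put
\[
U=\binom nm^{-1}\sum_{l_1<\dots<l_m}h(X_{l_1},\dots,X_{l_m}),\qquad
V=\frac1{n^m}\sum_{l_1,\dots,l_m=1}^nh(X_{l_1},\dots,X_{l_m}).
\]
Let $U^*$ be the statistic $U$ computed from a sample $X_1^*,\dots,X_n^*$ drawn with
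replacement from the data. We write $\P^*$ and $\E^*$ for probability and
expectation given the data, so that $\E^*U^*=V$.

To remove absolute values we set $h_{d+j}=-h_j$ for $j\le d$, and extend $\theta$,
$U$, $V$ and $U^*$ in the same way. Let
\[
g(x)=m\{\E h(x,X_2,\dots,X_m)-\theta\},
\]
and let $Z\in\R^{2d}$ be centered Gaussian with the covariance matrix of $g(X_1)$.
We write $L=2+\log d$ and assume $n\ge\max\{3,2m,L\}$. Our results hold under either
of the following two assumptions, each of which comes with its own rate $\eps_n$.
Here $B_n>0$ and
$\|Y\|_{\psi_\beta}=\inf\{s>0:\E\exp(|Y/s|^\beta)\le2\}$.

\begin{description}
\item[(B)] $|h_j|\le B_n$ for all $j$. In this case $\eps_n=B_nL/\sqrt n$.
\item[(W)] For a fixed $\beta\in(0,1]$, all $j$ and all $l_1,\dots,l_m$, not
necessarily distinct,
\[
\|h_j(X_{l_1},\dots,X_{l_m})-\theta_j\|_{\psi_\beta}\le B_n .
\]
In this case $\eps_n=B_nL^{1/\beta}(\log n)^{\max\{m,1/\beta\}}/\sqrt n$.
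\end{description}
A third assumption is used only where it is mentioned.
\begin{description}
\item[(V)] There are constants $\underline\sigma>0$ and $c_0<\Delta$ such that
$\Var Z_j\ge\underline\sigma^2$ whenever $|\theta_j|>c_0$.
\end{description}
Assumption (A1') of \citet{BDH} implies (W), with their $\beta$ replaced by
$\min\{\beta,1\}$ and their $B_n$ by a constant multiple. Their Assumption (A2) is
(V).

\subsection{Approximation of the maximum}\label{sec21}

Our main tool is the following inequality for sums.

\begin{theorem}\label{comp}
Let $\xi_1,\dots,\xi_n$ be independent centered random vectors in $\R^d$ with
$\mx{\xi_i}\le b$. Let $S$ be their sum, and let $G$ be centered Gaussian with the
same covariance matrix as $S$. Then, for an absolute constant $C$ and every
$y\in\R^d$,
\[
\Big|\E\max_{j\le d}(y_j+S_j)-\E\max_{j\le d}(y_j+G_j)\Big|\le Cb\log d .
\]
\end{theorem}

\begin{remark}\label{rem1}
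(1) The proof is a Lindeberg argument for the soft maximum, as in \citet{Chat}. The
error of one step is bounded by a Fisher information, using log-concavity of the
components of the gradient. A bound of this kind, for the facets of a polyhedron,
is central in \citet{LM}, who build on \citet{GZ}. Bounding these errors separately
and adding them costs a logarithm. The new device is to move the offsets $y_j$
after each step. The move gains a squared Hellinger distance, which pays for the
error of that step, and the offsets change the two ends of the interpolation by
only $O(b\log d)$ in the unfavorable direction. The update resembles the portfolio
iteration of \citet{Cover}.

(2) If $\Var S_j=1$ for all $j$, then Theorem \ref{comp}, the elementary bounds
\eqref{ramp} and Nazarov's inequality give
\[
\sup_{y\in\R^d}|\P(S\le y)-\P(G\le y)|
\le C\inf_{\delta>0}\big(bL/\delta+\delta\sqrt L\big)=2C\,(bL^{3/2})^{1/2}.
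\]
For $b=O(n^{-1/2})$ the central limit theorem therefore holds whenever
$(\log d)^3=o(n)$, for arbitrary correlations. This removes the factor $\log n$
from the range obtained by \citet{CCKK26}. Their rate is better for small $d$, and
we do not prove their conjecture that the rate itself holds without the extra
logarithm.
\end{remark}

For a non-empty set $A\subset\{1,\dots,2d\}$ define
\[
M_A=\sqrt n\max_{j\in A}(U_j-\theta_j),\qquad
M_A^*=\sqrt n\max_{j\in A}(U_j^*-V_j),\qquad M_A^Z=\max_{j\in A}Z_j .
\]

\begin{theorem}\label{approx}
Assume (B) or (W). There is a constant $C$, depending only on $m$ and $\beta$, such
that for all $A$ and all $t\in\R$
\begin{equation}\label{stop}
\big|\E(M_A-t)_+-\E(M^Z_A-t)_+\big|
+\E\big|\E^*(M^*_A-t)_+-\E(M^Z_A-t)_+\big|\le C\eps_n .
\end{equation}
Moreover,
\begin{equation}\label{sup}
\E\mx{U-\theta}+\E\mx{V-\theta}+\E\mx{U^*-V}\le C\eps_n/\sqrt L .
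\end{equation}
\end{theorem}

\subsection{Bootstrap tests}\label{sec22}

We use the statistic $T_n=\sqrt n(\mx U-\Delta)$, which kept the level best in the
simulations of \citet{BDH}. Their studentized statistic is not considered here. The
bootstrap version of $T_n$ proposed in that paper is
\[
T_n^{*,\rm abs}=\sqrt n\max_{j\le d}\big\{|U_j^*-V_j+V_{j,\Delta}|-|V_{j,\Delta}|\big\},
\qquad V_{j,\Delta}=\operatorname{sign}(V_j)\min\{|V_j|,\Delta\}.
\]
(Their formula has $V_{j,\Delta}=\Delta$ also for $V_j<-\Delta$. We read it as a
truncation which keeps the sign.) We also consider, for a sequence $\tau_n>0$, the
localized version
\[
T_n^{*,\rm loc}=M^*_{\hat A},\qquad
\hat A=\big\{j\le2d:\ V_j\ge\min\{\Delta,\mx V\}-\tau_n\big\}.
\]
Let $q^*_{1-\alpha}$ be the conditional $(1-\alpha)$-quantile of either version, and
let $\kappa_n\ge0$. We reject $H_0$ if
\begin{equation}\label{test}
T_n>q^*_{1-\alpha}+\kappa_n .
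\end{equation}
Both modifications are familiar. The selection of coordinates is used by
\citet{AS}, \citet{CCK19} and \citet{BDD}, and additive corrections by \citet{AShi}
and \citet{CCKK22}. What matters here is how small $\kappa_n$ can be.

To describe the power, let $\mathcal N=\{1,\dots,2d\}$ for the first version and
$\mathcal N=\{j\le2d:\theta_j\ge\Delta-2\tau_n\}$ for the localized one, and put
\[
\sigma_F^2=\max_{j\in\mathcal N}\Var Z_j,\qquad
w_F=\E M^Z_{\mathcal N}\le\sigma_F\sqrt{2\log|\mathcal N|}.
\]
Let $\mathcal F_n$ be the class of distributions for which the chosen assumption,
(B) or (W), holds with a given $B_n$. Let $\mathcal H_0$ be the subclass with
$\mx\theta\le\Delta$.

\begin{theorem}\label{main}
Let $\alpha\in(0,1)$ and $\eps_n=o(\sqrt L)$, and choose $\tau_n\to0$ such that
$\eps_n=o(\tau_n\sqrt L)$. Both versions of the test \eqref{test} have the following
properties.
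\begin{itemize}
\item[(1)] If $\eps_n=o(\kappa_n)$, then
\begin{equation}\label{level}
\limsup_{n\to\infty}\sup_{F\in\mathcal H_0}\P(T_n>q^*_{1-\alpha}+\kappa_n)\le\alpha .
\end{equation}
\item[(2)] Let $\eps_n\sqrt L\to0$, and restrict $\mathcal H_0$ to distributions
satisfying (V). Then \eqref{level} holds for every $\kappa_n\ge0$, in particular for
$\kappa_n=0$. If $\kappa_n\sqrt L\to0$, the rejection probability tends to $\alpha$
uniformly over those $F$ for which $|\theta_j|=\Delta$ for all $j$. For the
localized test it is enough that $\mx\theta=\Delta$ and that no $|\theta_j|$ lies in
$[\Delta-2\tau_n,\Delta)$.
\item[(3)] For any $\rho_n\to\infty$, the rejection probability tends to $1$
uniformly over all $F\in\mathcal F_n$ with $\mx\theta>\Delta$ and
\[
\sqrt n(\mx\theta-\Delta)\ge w_F+\kappa_n+\rho_n(\sigma_F+\eps_n).
\]
\end{itemize}
\end{theorem}

\begin{remark}\label{rem2}
(1) For uniformly bounded kernels, parts (1) and (3) require $\log d=o(n)$, and part
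(2) requires $\log d=o(n^{1/3})$. The correction may be any sequence of larger order
than $L/\sqrt n$. It can thus be chosen to be $o(\sqrt L)$ in the first range, and so
small in the second range that the level remains exact.

(2) The growth condition of \citet{BDH}, with $\ell=\log(nd)$ and their
$\beta\in(0,2]$, is
\[
B_n^2\ell^{5+2/\beta}/n+B_n^3\ell^{1+2/\beta}/\sqrt n\to0 .
\]
It implies $\eps_n\sqrt L\to0$. Indeed, with $\nu=\max\{m,1/\beta\}$, the quantity
$\eps_n^2L$ is at most a constant times the first summand times
$(\log n)^{2\nu}/\ell^3$. This settles the case $\ell\ge(\log n)^\nu$, and in the
other case it suffices that $B_n=o(n^{1/6})$. So Theorem \ref{main} applies whenever
their Theorem 2.8 does.

(3) Under their assumptions $\sigma_F$ is bounded, and they prove consistency against
an excess $cB_n\ell^{1/\beta}\sqrt{\log d/n}$, where $\ell^{1/\beta}$ can be omitted
only for bounded kernels. Part (3) of the theorem removes both $B_n$ and
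$\ell^{1/\beta}$. Its leading term $w_F$ adapts to the correlations and, for the
localized test, to the number of coordinates near or above the threshold.
\end{remark}

The next result shows that the range in part (2) and the order of the correction in
part (1) are sharp. Lower bounds for the Gaussian approximation are known
\citep[see][]{CCKK26}, but they do not settle this question, because the bootstrap
distribution need not be close to a Gaussian one.

\begin{theorem}\label{sharp}
Let $\alpha,\gamma\in(0,1)$ and $c>0$, and let $k_n$ be integers with
$cn^{1/3}\le k_n\le n$ for large $n$. There exist $\underline\sigma>0$, kernels of
order $m=1$ and distributions such that, for large $n$ and all $j\le d$,
\[
L\le k_n,\qquad |h_j|\le\Delta+2,\qquad \Var Z_j\ge\underline\sigma^2,\qquad
\theta_j=\Delta,
\]
and such that both versions of the test satisfy
\[
\liminf_{n\to\infty}\P\Big(T_n>q^*_{1-\alpha}+\frac{k_n}{100\sqrt n}\Big)\ge\gamma .
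\]
\end{theorem}

\section{Relevant dependencies in high dimensions}\label{sec3}

We now let $\theta$ consist of the $d=p(p-1)/2$ pairwise associations of the
components of $X_1$. Each is the mean of one symmetric kernel $\tilde h$ on
$(\R^2)^m$, applied to a pair of components. The sequences $\tau_n$ and $\kappa_n$
are chosen as in Theorem \ref{main}.

\subsection{Covariance}

The kernel is $(x_i-x_i')(x_j-x_j')/2$. A product of two sub-Gaussian variables is
sub-exponential, so (W) holds with $\beta=1$ and $m=2$ for sub-Gaussian data.

\begin{corollary}
Suppose that the centered components of $X_1$ have uniformly bounded
$\psi_2$-norms. Then parts (1) and (3) of Theorem \ref{main} apply if
$(\log p)(\log n)^4=o(n)$, and part (2) applies if $(\log p)^3(\log n)^4=o(n)$.
\end{corollary}

Corollary 3.1 of \citet{BDH} requires $\log p=o(n^{1/7})$ in this situation.

\subsection{Rank-based measures}

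Kendall's $\tau$, the dominating term of Spearman's $\rho$ (with its kernel
symmetrized), Hoeffding's $D$, Blum--Kiefer--Rosenblatt's $R$ and
Bergsma--Dassios--Yanagimoto's $\tau^*$ satisfy (B) with a constant $B_n$.

\begin{corollary}
For each of these measures, parts (1) and (3) of Theorem \ref{main} apply to the
class of all distributions on $\R^p$ if $\log p=o(n)$. Part (2) applies if
$\log p=o(n^{1/3})$.
\end{corollary}

Corollaries 3.2--3.4 of \citet{BDH} require (V) and $\log p=o(n^{1/6})$.

\subsection{Minimax optimality}

Theorem 3.5 of \citet{BDH} identifies the rate $\sqrt{\log p/n}$. We show that the
localized test also attains the constant. The constant is the one known for means
\citep[see][]{IS,CCK19}, and the lower bound uses the standard truncated second
moment method.

Let $\tilde h$ be bounded, with mean zero whenever the two components are
independent. Fix a bivariate law $P_0$ under which $\tilde h$ has mean $\Delta$. Let
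$\tilde g$ be the corresponding function $g$, and assume that its variance
$\sigma_0^2$ is positive. For small $t>0$ let $P_t$ have density $1+t\tilde g$ with
respect to $P_0$. The mean of $\tilde h$ under $P_t$ is $\Delta+s(t)$, where
$s(t)=t\sigma_0^2+O(t^2)$. For $p=2k$, let $F_0$ be the law of $k$ independent pairs
with law $P_0$, and let $F_l$ be obtained from $F_0$ by giving the $l$th pair the law
$P_t$. Then $F_0$ belongs to $H_0$ and $F_1,\dots,F_k$ belong to $H_1$.

\begin{theorem}\label{minimax}
Let $k\to\infty$ and $t=t_n\to0$, and put $a_n=s(t_n)/(\sigma_0\sqrt{2\log k/n})$.
\begin{itemize}
\item[(1)] If $\limsup a_n<1$, every sequence of tests with
$\limsup\P_{F_0}(\text{reject})\le\alpha$ satisfies
$\limsup\min_{1\le l\le k}\P_{F_l}(\text{reject})\le\alpha$.
\item[(2)] If $\liminf a_n>1$, then $\log k=o(n)$, so $\kappa_n$ can be chosen with
$\eps_n=o(\kappa_n)$ and $\kappa_n=o(\sqrt{\log k})$. The localized test then
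satisfies \eqref{level} and $\min_{1\le l\le k}\P_{F_l}(\text{reject})\to1$.
\end{itemize}
\end{theorem}

Part (1) does not use $L\le n$. If $\log p\ge cn$ for some $c>0$, it applies to every
sequence $t_n\to0$. Hence no test detects a vanishing excess outside the range
$\log p=o(n)$.

\appendix
\section{Proofs}\label{secA}

\textbf{Notation.} We write $a\lesssim b$ if $a\le Cb$. The constant $C$ is absolute
in Section \ref{secA1} and depends at most on $m$ and $\beta$ afterwards. For
probability vectors $\mu$ and $\mu'$ we put
$H^2(\mu,\mu')=\sum_j(\sqrt{\mu_j}-\sqrt{\mu_j'})^2$.

\subsection{Proof of Theorem \ref{comp}}\label{secA1}

Let $\Lambda(y)=\log\sum_{j\le d}e^{y_j}$ and $\omega_j(y)=e^{y_j-\Lambda(y)}$, so
that $\omega=\nabla\Lambda$ and
\begin{equation}\label{soft}
\max_jy_j\le\Lambda(y)\le\max_jy_j+\log d .
\end{equation}
For a centered Gaussian vector $W$, which may be degenerate or zero, put
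\[
\varphi(y)=\E\Lambda(y+W),\qquad \pi(y)=\nabla\varphi(y)=\E\omega(y+W).
\]
The function $\varphi$ is smooth with bounded derivatives, and $\pi(y)$ is a
probability vector with positive entries.

\begin{lemma}\label{step}
There is an absolute constant $b_0>0$ with the following property. Let $\xi$ be
centered with $\mx\xi\le b_0$, and let $\zeta$ be centered Gaussian with the same
covariance matrix. Then, for every $W$, every $y$ and every probability vector $\mu$,
\[
|\E\varphi(y+\xi)-\E\varphi(y+\zeta)|\le\tfrac12\,\E H^2(\pi(y+\xi),\mu).
\]
\end{lemma}

\begin{proof}
Let $\mx\xi\le b\le1/4$. Fix $y$ and write
\[
\pi_j=\pi_j(y),\qquad a_j=\nabla\log\pi_j(y),\qquad
Q(v)=\sum_j\pi_j(a_j^\top v)^2,\qquad I=\E Q(\xi).
\]
The vector $a_j$ is the $j$th unit vector minus the probability vector
$\E[\omega_j(y+W)\omega(y+W)]/\pi_j$. Hence $|a_j^\top v|\le2\mx v$. Differentiating
$\sum_j\pi_j(y)=1$ gives $\sum_j\pi_ja_j=0$.

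For $t\in[0,1]$ let $\varphi^t=\E\varphi(\cdot+\sqrt t\zeta)$ and
$\pi^t=\nabla\varphi^t$. The function $\varphi^t$ has the same form as $\varphi$,
with a different $W$. We denote its quantity $I$, at the same point $y$, by $I_t$.

\emph{Step 1: linearization of $\pi^t$.} Each $\omega_j$ is log-concave because
$\Lambda$ is convex. By Pr\'ekopa's theorem $\pi_j(\cdot)$ is log-concave, and so
$\pi_j(y+v)\le\pi_j\exp(a_j^\top v)$ for all $v\in\R^d$. Put
$s_j^2=\E(a_j^\top\xi)^2\le4b^2$. For $\mx v\le b$ we obtain
\[
\pi^t_j(y+v)\le\pi_j\exp(a_j^\top v+ts_j^2/2)
\le\pi_j\{1+a_j^\top v+2(a_j^\top v)^2+s_j^2\},
\]
where we used $e^u\le1+u+u^2$ for $|u|\le1$. The remainders
\[
r_j^t(v)=\pi_j^t(y+v)-\pi_j(1+a_j^\top v)
\]
sum to zero, so the sum of their absolute values is twice the sum of their positive
parts. Therefore
\begin{equation}\label{rem}
\sum_j|r_j^t(v)|\le4Q(v)+2I\qquad(\mx v\le b,\ 0\le t\le1).
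\end{equation}

\emph{Step 2: the Hellinger distance dominates $I$.} Let $\mx v\le b$ and
\[
z_j=\frac{\pi_j(y+v)}{\pi_j}-1=a_j^\top v+\frac{r_j^0(v)}{\pi_j},\qquad
R_j(v)=\sqrt{1+z_j}-1-\tfrac12a_j^\top v .
\]
Since $e^{-2b}\le\omega_j(x+v)/\omega_j(x)\le e^{2b}$ for all $x$, both $|z_j|$ and
$|r_j^0(v)|/\pi_j$ are $\lesssim b$. The inequality $|\sqrt{1+z}-1-z/2|\le z^2$ gives
\[
|R_j(v)|\lesssim|r_j^0(v)|/\pi_j+(a_j^\top v)^2\lesssim b .
\]
Multiplying these two bounds and using \eqref{rem}, we find
$\E\sum_j\pi_jR_j(\xi)^2\lesssim bI$. Now use $(u+u')^2\ge u^2/2-u'^2$ and then
$\E\xi=0$:
\[
\E H^2(\pi(y+\xi),\mu)
\ge\frac12\sum_j\E\Big(\sqrt{\pi_j}-\sqrt{\mu_j}+\tfrac12\sqrt{\pi_j}\,a_j^\top\xi\Big)^2-CbI
\ge\frac I8-CbI .
\]
If $b$ is below an absolute constant, it follows that
\begin{equation}\label{hell}
I\le16\,\E H^2(\pi(y+\xi),\mu)\qquad\text{for every }\mu .
\end{equation}

\emph{Step 3: $I_t\lesssim I$.} Compare both $\pi^t(y+v)$ and $\pi(y)$ with the
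probability vector $(\pi_j(1+a_j^\top v))_j$. The inequalities
$(\sqrt u-\sqrt{u'})^2\le|u-u'|$ and $(\sqrt{1+z}-1)^2\le z^2$ yield
\[
H^2(\pi^t(y+v),\pi(y))\le2\sum_j|r^t_j(v)|+2Q(v)\le10Q(v)+4I .
\]
Applying \eqref{hell} to $\varphi^t$ with $\mu=\pi(y)$ gives $I_t\le224I$.

\emph{Step 4: conclusion.} Let
\[
D_t=\E\varphi^t(y+\xi)-\varphi^t(y)=\int_0^1\E\,\xi^\top\pi^t(y+s\xi)\,ds .
\]
The rows of $\nabla^2\varphi(y)$ are $\pi_ja_j^\top$, and $\E\xi=0$. So \eqref{rem}
implies
\begin{equation}\label{Dt}
\big|D_t-\tfrac12\E\,\xi^\top\nabla^2\varphi(y)\xi\big|\le6bI\qquad(0\le t\le1),
\end{equation}
and in particular $|D_t-D_0|\le12bI$. Gaussian integration by parts gives
$\partial_t\varphi^t(y)=\frac12\E\,\xi^\top\nabla^2\varphi^t(y)\xi$. The case $t=0$
of \eqref{Dt}, with $\varphi^t$ in the role of $\varphi$, therefore reads
$|D_t-\partial_t\varphi^t(y)|\le6bI_t$. By Step 3,
\[
|\E\varphi(y+\xi)-\E\varphi(y+\zeta)|
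=\Big|D_0-\int_0^1\partial_t\varphi^t(y)\,dt\Big|\lesssim bI .
\]
The lemma follows from \eqref{hell} if $b$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
By scaling we may assume $b=b_0$. Let $\zeta_1,\dots,\zeta_n$ be independent centered
Gaussian vectors with the covariance matrices of $\xi_1,\dots,\xi_n$, and put
$\varphi_k=\E\Lambda(\cdot+\zeta_{k+1}+\dots+\zeta_n)$ for $0\le k\le n$. Fix a sign
$\varsigma\in\{-1,1\}$. Starting from $\mu_0=(1/d,\dots,1/d)$, define recursively
\[
Y_k=y+\sum_{i\le k}\xi_i-\frac\varsigma2\log\mu_k\quad(k\ge0),\qquad
\mu_k=\nabla\varphi_k(Y_{k-1}+\xi_k)\quad(k\ge1),
\]
where logarithms and quotients of vectors are taken componentwise. By induction,
$Y_k$ is a bounded function of $\xi_1,\dots,\xi_k$.

For $x,u\in\R^d$ we have $\Lambda(x+u)-\Lambda(x)=\log\sum_j\omega_j(x)e^{u_j}$.
Jensen's inequality, used in both directions, gives
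\[
\sum_j\partial_j\varphi_k(x)u_j\le\varphi_k(x+u)-\varphi_k(x)
\le\log\sum_j\partial_j\varphi_k(x)e^{u_j}.
\]
Take $x=Y_{k-1}+\xi_k$ and $u=\frac\varsigma2\log(\mu_{k-1}/\mu_k)$. Then $x+u=Y_k$
and $\nabla\varphi_k(x)=\mu_k$. Let
\[
\lambda_k=\log\sum_j\sqrt{\mu_{k,j}\mu_{k-1,j}}\le-\tfrac12H^2(\mu_k,\mu_{k-1}).
\]
For $\varsigma=1$ the upper bound above equals $\lambda_k$. For $\varsigma=-1$ the
lower bound is at least $-\lambda_k$, again by Jensen's inequality. In both cases
\begin{equation}\label{gain}
\varsigma\{\varphi_k(Y_k)-\varphi_k(Y_{k-1}+\xi_k)\}\le-\tfrac12H^2(\mu_k,\mu_{k-1}).
\end{equation}

Next, condition on $\xi_1,\dots,\xi_{k-1}$ and apply Lemma \ref{step} to $\varphi_k$
at the point $Y_{k-1}$, with $\mu=\mu_{k-1}$. Since
$\E\varphi_k(\cdot+\zeta_k)=\varphi_{k-1}$, we get
\[
\varsigma\,\E\{\varphi_k(Y_{k-1}+\xi_k)-\varphi_{k-1}(Y_{k-1})\}
\le\tfrac12\E H^2(\mu_k,\mu_{k-1}).
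\]
When this is added to the expectation of \eqref{gain}, the Hellinger terms cancel.
Summation over $k$ yields
\[
\varsigma\{\E\Lambda(Y_n)-\varphi_0(Y_0)\}\le0,\qquad\text{where}\quad
\varphi_0(Y_0)=\E\Lambda(y+G)+\tfrac\varsigma2\log d .
\]
The entries of $\mu_n$ are at most $1$ and $\Lambda$ is increasing in each
coordinate, so $\varsigma\Lambda(y+S)\le\varsigma\Lambda(Y_n)$. Thus
$\varsigma\{\E\Lambda(y+S)-\E\Lambda(y+G)\}\le\frac12\log d$ for both signs. By
\eqref{soft}, the theorem holds with $C=3/(2b_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{approx}}

Let $f(z)=(\max_{j\in A}z_j-t)_+$. This function is convex and $1$-Lipschitz for the
maximum norm. If we append a coordinate $z_0=0$, it is a maximum of at most
$2d+1\le e^L$ shifted coordinates, so Theorem \ref{comp} applies to it. We shall
repeatedly use
\begin{equation}\label{Lq}
\E\max_{j\le2d}|Y_j|\le e\max_{j\le 2d}\|Y_j\|_L ,
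\end{equation}
where $\|\cdot\|_q$ is the $L^q$-norm of a random variable.

\subsubsection*{Bounded kernels}

By scaling let $B_n=1$. Lemma \ref{mom} holds for every distribution, and hence also
conditionally for the bootstrap sample. Together with \eqref{Lq} it gives
\eqref{sup}. For the empirical distribution the function $g$ becomes
\[
\hat g(x)=m\Big\{n^{1-m}\sum_{l_2,\dots,l_m}h(x,X_{l_2},\dots,X_{l_m})-V\Big\}.
\]
Both $g$ and $\hat g$ are bounded by $2m$. With independent standard normal variables
$\eta_i$, define
\[
\Psi(x_1,\dots,x_n)=\E f\Big(n^{-1/2}\sum_i\eta_ix_i\Big).
\]
Write $\Psi_g$ and $\Psi_{\hat g}$ for its values at $x_i=g(X_i)$ and at
$x_i=\hat g(X_i)$.

By Lemma \ref{mom} and \eqref{Lq}, the expected maximum norm of
$\sqrt n(U-\theta)-n^{-1/2}\sum_ig(X_i)$ is $\lesssim L/\sqrt n$. We apply Theorem
\ref{comp} with $b=2m/\sqrt n$ to the linear part, and argue in the same way
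conditionally on the data. This gives
\begin{equation}\label{lin}
|\E f(\sqrt n(U-\theta))-\E f(Z)|\lesssim\frac L{\sqrt n},\qquad
|\E^*f(\sqrt n(U^*-V))-\Psi_{\hat g}|\lesssim\frac L{\sqrt n}.
\end{equation}
It remains to compare $\Psi_{\hat g}$ with $\E f(Z)$, which we do in three steps.

\emph{Replacing $\hat g$ by $g$.} Up to an error $O(1/n)$, the average in the
definition of $\hat g_j(X_i)$ is, given $X_i$, a $U$-statistic of order $m-1$ in the
other observations. Lemma \ref{mom} therefore gives
$\|\hat g_j(X_i)-g_j(X_i)\|_L\lesssim\sqrt{L/n}$. By Minkowski's inequality the same
bound holds for $\|\Gamma_j\|_L$, where
$\Gamma_j^2=n^{-1}\sum_i\{\hat g_j(X_i)-g_j(X_i)\}^2$. The Gaussian maximal
inequality and \eqref{Lq} yield
\[
\E|\Psi_{\hat g}-\Psi_g|\le\sqrt{2L}\,\E\max_j\Gamma_j\lesssim L/\sqrt n .
\]

\emph{The mean of $\Psi_g$.} Let $S'=n^{-1/2}\sum_ie_ig(X_i)$ with independent
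uniform signs $e_i$. Theorem \ref{comp}, applied given the data, shows that
$\E[f(S')\mid X_1,\dots,X_n]$ is within $CL/\sqrt n$ of $\Psi_g$. Applied
unconditionally, it shows that $\E f(S')$ is within $CL/\sqrt n$ of $\E f(Z)$. Hence
$|\E\Psi_g-\E f(Z)|\lesssim L/\sqrt n$.

\emph{The variance of $\Psi_g$.} Fix $x_1,\dots,x_n$ with $\mx{x_i}\le2m$, and let
$\Psi_i$ be the value of $\Psi$ when $x_i$ is replaced by $0$. Let
$J\in A\cup\{0\}$ be the first index at which the maximum defining
$f(n^{-1/2}\sum_i\eta_ix_i)$ is attained. Then
\[
0\le\Psi-\Psi_i\le n^{-1/2}\E[\eta_ix_{iJ}].
\]
The first inequality is Jensen's. The second follows by evaluating the maximum
without the $i$th summand at the index $J$. For $u_i\ge0$ with $\sum_iu_i^2=1$ we
obtain
\[
\sum_iu_i(\Psi-\Psi_i)\le n^{-1/2}\,\E\max_{j\in A\cup\{0\}}\sum_iu_i\eta_ix_{ij}
\le2m\sqrt{2L/n}.
\]
So $\sum_i(\Psi-\Psi_i)^2\lesssim L/n$, and the Efron--Stein inequality gives
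$\Var\Psi_g\lesssim L/n$.

These three estimates and \eqref{lin} prove \eqref{stop} under (B).

\subsubsection*{Unbounded kernels}

We truncate at a level which does not depend on $d$, as \citet{CCKK26} do for sums.
After centering and scaling the kernel we may assume $\theta=0$ and $B_n=1$. Let
$b=(8\log n)^{1/\beta}$, $h_j'=h_j\1\{|h_j|\le b\}$ and $h''=h-h'$. For any choice of
arguments $X_{l_1},\dots,X_{l_m}$ we have $\P(|h_j|>b)\le2n^{-8}$. By the
Cauchy--Schwarz inequality,
\[
\|h_j''\|_2\lesssim n^{-2},\qquad \E\exp(|h_j''|^\beta/2)\le1+2n^{-4}.
\]
Since $u\mapsto u^\beta$ is subadditive, a sum of at most $n$ independent copies of
$|h_j''|$ has $\psi_\beta$-norm at most $2^{1/\beta}$. Its $L^q$-norm is then
$\lesssim q^{1/\beta}$ for $q\ge2$.

Let $\bar V_j$ be the $V$-statistic with kernel $|h_j''|$. Split its terms according
to the pattern of ties among $l_1,\dots,l_m$. A pattern with $r$ distinct indices
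contributes at most the average of its terms. This average is in turn the average,
over all permutations of the sample, of means of $\lfloor n/r\rfloor$ independent
terms. By Minkowski's inequality and \eqref{Lq},
$\E\mx{\bar V}\lesssim L^{1/\beta}/n$.

Let $N_i$ be the number of times that index $i$ is drawn in the bootstrap. The $N_i$
are independent of the data and satisfy $\E e^{N_i}\le e^{e-1}$, so
$\E\max_iN_i^m\lesssim(\log n)^m$. For the kernel $h''$, each of $|U_j|$, $|V_j|$ and
$|U_j^*|$ is at most $2^m\bar V_j\max_iN_i^m$. Consequently, replacing $h$ by $h'$
changes $\sqrt n(U-\theta)$, $\sqrt n(V-\theta)$ and $\sqrt n(U^*-V)$ by vectors whose
expected maximum norm is
\[
\lesssim L^{1/\beta}(\log n)^m/\sqrt n\le\eps_n .
\]
If the Gaussian vectors for $h'$ and $h''$ are realized jointly, then $Z$ changes by a
vector with expected maximum norm $\lesssim\sqrt L\,n^{-2}$. Finally,
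$bL/\sqrt n\lesssim\eps_n$. The result for the bounded kernel $h'$ now gives
\eqref{stop}, and also \eqref{sup} because $L\le n$. \qed

\subsection{Proof of Theorem \ref{main}}

All $o(1)$ terms below are uniform in $F$ and $A$.

\emph{Preliminaries.} For $\delta>0$,
\begin{equation}\label{ramp}
\1\{u\ge t+\delta\}\le\delta^{-1}\{(u-t)_+-(u-t-\delta)_+\}\le\1\{u>t\}.
\end{equation}
Thus \eqref{stop} implies, for all deterministic $t$ and $A$,
\begin{equation}\label{levy}
\begin{split}
\P(M_A\ge t+\delta)&\le\P(M_A^Z>t)+C\eps_n/\delta,\\
\P(M_A^Z\ge t+\delta)&\le\P(M_A>t)+C\eps_n/\delta .
\end{split}
\end{equation}
The same inequalities hold for $M_A^*$ under $\P^*$, with $C\eps_n$ replaced by a
non-negative random variable whose mean is at most $C\eps_n$.

Let $z_u$ be the $u$-quantile of $M_A^Z$, and let $q_A^*$ be the conditional
$(1-\alpha)$-quantile of $M_A^*$. Fix $0<\gamma<\min\{\alpha,1-\alpha\}$. We have
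$\P(M_A^Z>z_u)\le1-u\le\P(M^Z_A\ge z_u)$. If $\eps_n=o(\delta_n)$, the bootstrap
version of \eqref{levy} therefore shows that
\begin{equation}\label{quant}
\P\big(z_{1-\alpha-\gamma}-\delta_n\le q_A^*\le z_{1-\alpha+\gamma}+\delta_n\big)\to1 .
\end{equation}

Put $\chi_n=\{\eps_n/(\tau_n\sqrt L)\}^{1/2}$, which tends to $0$. By \eqref{sup} and
Markov's inequality, the event
\[
\mathcal E=\big\{\mx{U-\theta}\le\tau_n/4,\ \ \mx{V-\theta}\le\tau_n/4,\ \
\P^*(\mx{U^*-V}\ge\tau_n/4)\le\chi_n\big\}
\]
has probability $1-o(1)$. Let $T_n^*$ denote either bootstrap statistic, and let $n$
be so large that $\tau_n<\Delta$ and $\chi_n<1-\alpha$. We always have
\begin{equation}\label{triv}
|T_n^*|\le\sqrt n\mx{U^*-V},
\end{equation}
and so $q^*_{1-\alpha}\ge-\sqrt n\tau_n/4$ on $\mathcal E$. If $\mx\theta\ge\Delta$,
then on $\mathcal E$
\begin{equation}\label{incl}
\hat A\subset\{j:\theta_j\ge\Delta-2\tau_n\}.
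\end{equation}

\emph{Proof of (1).} Let $F\in\mathcal H_0$ and
$A=\{j\le2d:\theta_j\ge\Delta-\tau_n/2\}$. On $\mathcal E$, an index $j\notin A$
satisfies $\sqrt n(U_j-\Delta)\le-\sqrt n\tau_n/4$ and cannot cause a rejection. We
may thus assume $A\ne\emptyset$. For $j\in A$ we have $\sqrt n(U_j-\Delta)\le M_A$,
and on $\mathcal E$ also $V_j\ge\Delta-\tau_n>0$. The latter implies
$T_n^*\ge M_A^*$. For the localized version this is because $A\subset\hat A$, and for
the other one because $|x+v|-|v|\ge\operatorname{sign}(v)x$. By \eqref{quant},
\begin{equation}\label{red}
\P(\text{reject})\le\P(M_A>z_{1-\alpha-\gamma}-\delta_n+\kappa_n)+o(1).
\end{equation}
Take $\delta_n=\kappa_n/2$. By \eqref{levy} the right-hand side is at most
$\alpha+\gamma+o(1)$, and $\gamma$ can be arbitrarily small.

\emph{Proof of (2).} Choose $\delta_n$ with $\eps_n=o(\delta_n)$ and
$\delta_n\sqrt L\to0$. For large $n$, Assumption (V) gives
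$\Var Z_j\ge\underline\sigma^2$ for all $j\in A$. From \eqref{red}, \eqref{levy} and
Nazarov's inequality we get
\[
\P(\text{reject})\le\P(M_A^Z>z_{1-\alpha-\gamma}-2\delta_n)+o(1)\le\alpha+\gamma+o(1).
\]

In the boundary cases of the theorem we have $A=\{j:\theta_j=\Delta\}$, and so
$T_n\ge M_A$. On $\mathcal E$, the inclusion \eqref{incl} gives
$T_n^{*,\rm loc}=M_A^*$. If all $|\theta_j|$ equal $\Delta$, then on $\mathcal E$ also
$T_n^{*,\rm abs}=M_A^*$ whenever $\mx{U^*-V}<\tau_n/4$. In both cases
$\P^*(T_n^*\ne M_A^*)\le\chi_n$ on $\mathcal E$, so the argument for \eqref{quant}
applies to $q^*_{1-\alpha}$ itself. Using \eqref{levy} and Nazarov's inequality once
more, we find
\[
\P(\text{reject})\ge\P(M_A^Z\ge z_{1-\alpha+\gamma}+2\delta_n+\kappa_n)-o(1)
\ge\alpha-\gamma-o(1).
\]

\emph{Proof of (3).} By \eqref{triv} and \eqref{incl}, $T_n^*\le M^*_{\mathcal N}$ on
$\mathcal E$. Take $\delta_n=\rho_n\eps_n/4$. Since
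$\Var M^Z_{\mathcal N}\le\sigma_F^2$, Chebyshev's inequality and \eqref{quant} with
$A=\mathcal N$ show that, with probability $1-o(1)$,
\[
q^*_{1-\alpha}\le w_F+\sigma_F(\alpha-\gamma)^{-1/2}+\delta_n .
\]
Choose $j_0\in\mathcal N$ with $\theta_{j_0}=\mx\theta$. By \eqref{levy} with
$A=\{j_0\}$, we have $\sqrt n(U_{j_0}-\theta_{j_0})>-\rho_n\sigma_F/2-\delta_n$ with
probability $1-o(1)$. On this event
\[
T_n>w_F+\kappa_n+\rho_n\sigma_F/2+3\delta_n .
\]
For large $n$ the last two displays imply rejection. \qed

\subsection{Proof of Theorem \ref{sharp}}

The kernel is a sum of two parts. The first provides the variance and has a sharply
concentrated maximum. The second is driven by rare events, whose effect the bootstrap
underestimates by the factor $2/e$.

Write $k=k_n$ and $\nu=\lceil\exp(cn^{1/3}/10)\rceil$. Let $X_i=(E_i,Y_i)$, where
$E_i$ is uniform on $\{-1,1\}^\nu$ and $Y_i\in\R^k$ is independent of $E_i$. The
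vector $Y_i$ equals each of the $2k$ signed unit vectors with probability $1/(20n)$,
and is $0$ otherwise. For a constant $\underline\sigma\in(0,1]$ to be chosen, define
on the support of $X_1$
\[
h_{(j,s,v)}(X_i)=\Delta+\underline\sigma\,sE_{ij}+v^\top Y_i,\qquad
j\le\nu,\quad s\in\{-1,1\},\quad v\in\{-1,1\}^k,
\]
and set $h=0$ elsewhere. Then $d=2^{k+1}\nu$, so $L\le k$ for large $n$. The claims
about $|h_j|$, $\Var Z_j$ and $\theta_j$ are immediate.

Let $N_i$ be the bootstrap multiplicities, and put
\[
R=n^{-1/2}\Big\|\sum_iE_i\Big\|_\infty,\qquad
R^*=n^{-1/2}\Big\|\sum_i(N_i-1)E_i\Big\|_\infty .
\]
Let $K$ be the number of coordinates in which exactly one of $Y_1,\dots,Y_n$ is
non-zero, and let $K^*=\sum_i|N_i-1|\1\{Y_i\ne0\}$. Maximizing over $(j,s,v)$ and
using \eqref{triv}, we obtain
\[
T_n\ge\underline\sigma R+K/\sqrt n,\qquad T_n^*\le\underline\sigma R^*+K^*/\sqrt n .
\]

We have $\E K=(k/10)(1-1/(10n))^{n-1}\ge0.09k$. Replacing $Y_i$ by $0$ changes $K$ by
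at most $\1\{Y_i\ne0\}$, so $\Var K\le k/10$ by the Efron--Stein inequality. Given the
$N_i$, the mean of $K^*$ is
\[
\frac k{10n}\sum_i|N_i-1|=\frac k{5n}\,\#\{i:N_i=0\}=k\Big(\frac1{5e}+o_\P(1)\Big).
\]
Its conditional variance is at most $k(10n)^{-1}\sum_i(N_i-1)^2$, which has mean at
most $k/10$. As $1/(5e)<0.074$, it follows that
\[
\P(K\ge0.089k,\ K^*\le0.074k)\to1 .
\]

The largest absolute value of $\nu$ independent standard normal variables is
$x_n+O_\P((\log\nu)^{-1/2})$ for a deterministic $x_n$. Apply \eqref{levy} and its
bootstrap version to the kernel $X_i\mapsto E_i$, for which $\eps_n=O(n^{-1/6})$. This
shows that $R-x_n$ and $R^*-x_n$ are $O_\P(n^{-1/6})$, unconditionally. So there is a
constant $C_1$, not depending on $\underline\sigma$, such that for large $n$ each of
$|R-x_n|$ and $|R^*-x_n|$ exceeds $C_1n^{-1/6}$ with probability at most
$\alpha(1-\gamma)/2$.

Choose $\underline\sigma$ with $2\underline\sigma C_1<0.005c$, and put
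$u_n=\underline\sigma(x_n+C_1n^{-1/6})+0.074k/\sqrt n$. By Markov's inequality,
\[
\P(q^*_{1-\alpha}>u_n)\le\P(T_n^*>u_n)/\alpha\le(1-\gamma)/2+o(1).
\]
Since $k/\sqrt n\ge cn^{-1/6}$, we also have
$\P(T_n\le u_n+0.01k/\sqrt n)\le(1-\gamma)/2+o(1)$. These two bounds prove the
theorem. \qed

\subsection{Proof of Theorem \ref{minimax}}

(1) Let $R_l$ be the likelihood ratio of the sample under $F_l$ with respect to $F_0$.
Under $F_0$ the variables $R_1,\dots,R_k$ are independent and identically distributed
with mean $1$. Under $F_l$, a Taylor expansion shows that $\log R_l$ has mean
\[
\tfrac12nt_n^2\sigma_0^2(1+o(1))=a_n^2(1+o(1))\log k
\]
and variance $O(nt_n^2)=O(\log k)$. Fix $a$ with $\limsup a_n^2<a<1$, and put
$R_l'=R_l\1\{R_l\le k^a\}$. By Chebyshev's inequality,
$\E_{F_0}R_l'=\P_{F_l}(R_l\le k^a)\to1$. Under $F_0$ the variance of
$k^{-1}\sum_lR_l'$ is at most $k^{a-1}$, which tends to $0$. Hence
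$\E_{F_0}|k^{-1}\sum_lR_l-1|\to0$. The average power of any test over
$F_1,\dots,F_k$ thus differs by $o(1)$ from its rejection probability under $F_0$.

(2) Since $s(t_n)\to0$ and $\liminf a_n>1$, we have $\log k=o(n)$. As
$L=O(\log k)$, this gives $\eps_n=o(\sqrt{\log k})$, and \eqref{level} follows from
Theorem \ref{main}(1). Under $F_l$, components from different pairs are independent
and have association $0$. For large $n$ we therefore have $|\mathcal N|=k$, and
$\sigma_F\to\sigma_0$. If $\rho_n\to\infty$ slowly enough, then
\[
w_F+\kappa_n+\rho_n(\sigma_F+\eps_n)\le(1+o(1))\,\sigma_0\sqrt{2\log k},
\]
and Theorem \ref{main}(3) applies. \qed

\section{Further technical details}\label{secB}

\subsection{Inequalities from the literature}

\begin{description}
\item[Pr\'ekopa's theorem] \citep{Prek}. If $(y,u)\mapsto f(y,u)$ is log-concave on
$\R^d\times\R^r$, then $y\mapsto\int f(y,u)\,du$ is log-concave. Writing a Gaussian
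vector $W$ as a linear image of a standard one, we see that $y\mapsto\E f_0(y+W)$ is
log-concave whenever $f_0$ is.

\item[Nazarov's inequality] \citep{CCK17}. If $G\in\R^r$ is centered Gaussian with
$\Var G_j\ge\underline\sigma^2>0$ for all $j$, then for $y\in\R^r$ and $\delta>0$
\[
\P(G_j\le y_j+\delta\text{ for all }j)-\P(G_j\le y_j\text{ for all }j)
\le\delta(\sqrt{2\log r}+2)/\underline\sigma .
\]

\item[Gaussian maxima] \citep{BLM}. If $G\in\R^r$ is centered Gaussian with
$\Var G_j\le\sigma^2$ for all $j$, then $\E\max_jG_j\le\sigma\sqrt{2\log r}$ and
$\Var\max_jG_j\le\sigma^2$.

\item[The Efron--Stein inequality] \citep{BLM}. Let $\Psi,\Psi_1,\dots,\Psi_n$ be
square integrable functions of $n$ independent variables, where $\Psi_i$ does not
depend on the $i$th variable. Then $\Var\Psi\le\sum_i\E(\Psi-\Psi_i)^2$.

\item[Rio's inequality] \citep{Rio}. Martingale differences $D_k$ satisfy
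$\|\sum_kD_k\|_q^2\le(q-1)\sum_k\|D_k\|_q^2$ for $q\ge2$.
\end{description}

\subsection{Moments of $U$-statistics}

The following bounds are standard, and we include the short proof.

\begin{lemma}\label{mom}
If $|h_j|\le1$, $n\ge2m$ and $2\le q\le2n$, then
\[
\|U_j-\theta_j\|_q+\|V_j-\theta_j\|_q\lesssim\sqrt{q/n},\qquad
\Big\|U_j-\theta_j-\frac1n\sum_ig_j(X_i)\Big\|_q\lesssim q/n .
\]
\end{lemma}

\begin{proof}
The Hoeffding decomposition reads $U_j-\theta_j=\sum_{r=1}^m\binom mrU^{(r)}$. Here
$U^{(r)}$ is a $U$-statistic of order $r$ whose kernel $u_r$ is bounded by $2^r$ and
has mean zero in each argument. The term with $r=1$ is $n^{-1}\sum_ig_j(X_i)$.

Group the terms of $\sum_{l_1<\dots<l_r}u_r(X_{l_1},\dots,X_{l_r})$ by the value of
$l_r$. The groups are martingale differences. Given $X_{l_r}$, each group is a sum of
the same type of order $r-1$. By Rio's inequality and induction on $r$, the squared
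$L^q$-norm of the sum is at most $(q-1)^r\binom nr\sup|u_r|^2$. Hence
$\|U^{(r)}\|_q\lesssim(q/n)^{r/2}$. Both claims follow, because
$|U_j-V_j|\lesssim1/n$.
\end{proof}

\end{document}
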